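\documentclass[journal]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[noadjust]{cite}
\newtheorem{thm}{Theorem}[section]

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\SSSS}{\mathbf{S}}

\begin{document}

\title{A short proof that semidefinite programming recovers two signals from their autocorrelation and cross-correlation vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We revisit the recovery of two signals with co-prime $z$-transforms from their autocorrelation and cross-correlation vectors. Jaganathan and Hassibi proved that a semidefinite program recovers almost all such pairs whose first samples are non-zero. Walk, Jung, Pfander and Hassibi proved it for all such pairs whose first and last samples are non-zero. Both proofs build a dual certificate from a Sylvester matrix, and then show separately that the measurements are injective on a tangent space.

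In this note, we give a proof of a few lines, which consists of expanding a square and applying Euclid's lemma. It yields the theorem of Jaganathan and Hassibi with no exceptional set. The same argument shows that the program succeeds exactly when the measurements determine the signals up to a global phase, and it applies directly to $2D$ signals.
\end{abstract}

\section{Introduction}

\subsection{Problem Setup}

For $i=1,2$, let $\x_i=(x_i[0],\ldots,x_i[L_i-1])^T$ be a complex signal, extended by zero to all other indices. The task is to recover $\x_1$ and $\x_2$ from the numbers
\begin{equation}
\label{eq:corr}
a_{ij}[m]=\sum_n x_i[n]\,x_j^\star[n-m],\qquad i,j\in\{1,2\},
\end{equation}
where $m\in\mathbb{Z}$ and $\star$ denotes the conjugate (transpose). These are the autocorrelations when $i=j$, and the cross-correlations when $i\neq j$.

By the \emph{polynomial of} a vector $\uu$ of length $L$, we mean $\sum_n u[n]z^{L-1-n}$. The polynomial of $\x_i$ is denoted by $P_i$. Thus $P_i(z)=z^{L_i-1}X_i(z)$, where $X_i(z)$ is the $z$-transform of $\x_i$. Multiplying out gives
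\begin{equation}
\label{eq:circle}
P_i(z)P_j(z)^\star=\sum_m a_{ij}[m]\,z^{L_i-L_j-m}\quad\text{for } |z|=1.
\end{equation}

\subsection{Trivial Ambiguities}

A phase factor common to both signals cancels in (\ref{eq:corr}), so recovery is always meant up to such a factor. If $x_1[0]=x_2[0]=0$, then both signals can also be advanced by one sample without changing (\ref{eq:corr}). We will therefore require one of these two samples to be non-zero.

\subsection{Classic Method}

When $P_1$ and $P_2$ are co-prime, the signals can be found algebraically, through greatest common divisors of the measured polynomials \cite{tong}. A closely related tool in blind identification is the \emph{cross relation} \cite{xu}, which in our notation is the equation $P_2U=P_1V$ for unknown polynomials $U$ and $V$ of bounded degree. For co-prime $P_1$ and $P_2$ of full degree, its solutions are the scalar multiples of $(P_1,P_2)$. Uniqueness for the problem above is studied in \cite{raz}, and is characterized completely in \cite{flamant,usevich}.

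These uniqueness results compare $(\x_1,\x_2)$ only with other pairs of signals. A guarantee for a convex relaxation must also exclude solutions of higher rank.

\subsection{Contributions}

Jaganathan and Hassibi \cite[Theorem III.1]{jh} gave such a guarantee for a semidefinite program (SDP). They showed that it has a unique feasible point for almost all co-prime pairs with $x_1[0],x_2[0]\neq0$. Their proof has three parts: a uniqueness criterion from SDP duality, a certificate whose rank is computed from the theory of Sylvester matrices, and a generic rank argument on the tangent space to the rank-one matrices. Walk, Jung, Pfander and Hassibi \cite{wjph} kept the first two parts and treated the third by factoring self-reciprocal polynomials. This covers every co-prime pair whose first and last samples are non-zero. We know of no other proofs.

We show directly that every rank-one summand of a feasible matrix obeys the cross relation, and the guarantee follows at once (Theorem \ref{thm:main}). No duality criterion, Sylvester matrix or tangent space is needed. The remarks after the proof explain what it owes to earlier work.

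Section \ref{sec:motivation} recalls two applications. Section \ref{sec:sdp} contains the proof and two extensions, and Section \ref{sec:conclusions} concludes.

\section{Motivation}
\label{sec:motivation}

Both of the following applications are developed in \cite{jh}.

\subsection{Phase Retrieval}

Cut a signal into consecutive pieces $\x_1$ and $\x_2$. Its autocorrelation at lag $m$ is
\[
a_{11}[m]+a_{22}[m]+a_{21}[m-L_1]+a_{12}[m+L_1].
\]
The third term vanishes for $m\leq0$, and the fourth for $m\geq0$. Hence the autocorrelations of the whole signal and of its two pieces, which three masks can measure, determine all of (\ref{eq:corr}).

\subsection{Blind Channel Estimation}

If unit-variance white noise drives two FIR channels with impulse responses $\x_1$ and $\x_2$, then the covariances of the outputs are the numbers (\ref{eq:corr}).

\section{SDP-based reconstruction}
\label{sec:sdp}

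Let $\x$ be the vector obtained by stacking $\x_1$ on top of $\x_2$. Each $a_{ij}[m]$ is the sum of one diagonal of one block of $\x\x^\star$. The program of \cite{jh} asks for a positive semidefinite matrix with the same diagonal sums:
\begin{equation}
\label{eq:sdp}
\begin{aligned}
&\text{find} && \X=\begin{bmatrix}\X_{11}&\X_{12}\\ \X_{21}&\X_{22}\end{bmatrix}\succcurlyeq0,\\
&\text{subject to} && \sum_n \X_{ij}[n,n-m]=a_{ij}[m]\quad\text{for all } i,j,m.
\end{aligned}
\end{equation}
Here $\X_{ij}$ has size $L_i\times L_j$, and entries with indices out of range are zero. The algorithm returns a vector $\hat\x$ such that $\hat\x\hat\x^\star$ is the best rank-one approximation of the matrix found.

\begin{thm}
\label{thm:main}
Let $P_1$ and $P_2$ be co-prime, and let at least one of $x_1[0]$ and $x_2[0]$ be non-zero. Then $\x\x^\star$ is the only feasible point of (\ref{eq:sdp}). In particular, $\hat\x=\x$ up to a global phase.
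\end{thm}

\begin{proof}
By symmetry, assume that $x_1[0]\neq0$. The matrix $\x\x^\star$ is feasible by (\ref{eq:corr}). Let $\X$ be any feasible point. Since $\X\succcurlyeq0$, it is a finite sum
\[
\X=\sum_k\y_k\y_k^\star,\qquad \y_k=\begin{bmatrix}\uu_k\\ \vv_k\end{bmatrix},
\]
with $\uu_k\in\mathbb{C}^{L_1}$ and $\vv_k\in\mathbb{C}^{L_2}$. Let $U_k$ and $V_k$ be the polynomials of $\uu_k$ and $\vv_k$. The constraints say that the correlations of the pairs $(\uu_k,\vv_k)$ add up to those of $(\x_1,\x_2)$. Applying (\ref{eq:circle}) to each pair, we get, on the unit circle,
\begin{equation}
\label{eq:sums}
\begin{gathered}
\sum_k|U_k|^2=|P_1|^2,\qquad \sum_k|V_k|^2=|P_2|^2,\\
\sum_kU_kV_k^\star=P_1P_2^\star.
\end{gathered}
\end{equation}
Expanding the square, we find, again on the unit circle,
\begin{multline}
\label{eq:key}
\sum_k|P_2U_k-P_1V_k|^2\\
=2|P_1|^2|P_2|^2-2\operatorname{Re}\left(P_2P_1^\star\cdot P_1P_2^\star\right)=0.
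\end{multline}
Hence $P_2U_k=P_1V_k$ on the circle, and therefore as polynomials.

Since $P_1$ and $P_2$ are co-prime, $P_1$ divides $U_k$ by Euclid's lemma. But $\deg U_k\leq L_1-1=\deg P_1$, so $U_k=c_kP_1$ for a scalar $c_k$, and then $V_k=c_kP_2$. Thus $\y_k=c_k\x$. The first identity in (\ref{eq:sums}) now gives $\sum_k|c_k|^2=1$, and so $\X=\x\x^\star$.
\end{proof}

{\bf Remarks}: (i) Theorem \ref{thm:main} contains \cite[Theorem III.1]{jh} and the recovery theorem of \cite{wjph}. It has no exceptional set, and it asks for only one non-zero first sample.

(ii) The square in (\ref{eq:key}) comes from the certificate of \cite{jh}. That certificate is $\W=\SSSS^\star\SSSS$ for a Sylvester matrix $\SSSS$, and by Parseval's identity $\operatorname{trace}(\W\X)$ is the average of the left side of (\ref{eq:key}) over the circle. The earlier proofs use $\W$ to place $\X-\x\x^\star$ in a tangent space, on which they must then prove injectivity. Treating the summands $\y_k$ one at a time shows that $\X$ is already a multiple of $\x\x^\star$. That whole step is thereby replaced by the normalization $\sum_k|c_k|^2=1$.

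(iii) The individual ingredients are standard. Reading a positive semidefinite matrix as a sum of squares is the Gram matrix method \cite{gram}. Confining a solution to a ray and then fixing its scale is familiar from other relaxations \cite{bbs}. Solving the cross relation by co-primeness is the classic argument of blind identification \cite{xu}.

\subsection{Signals with Common Roots}

Co-primeness was used only to show that $P_1$ divides $U_k$. A small change at that point gives the exact condition for recovery. The equivalence of (b) and (c) below is due to Flamant, Usevich, Clausel and Brie \cite{flamant,usevich}, who state it for signals of equal length. We have not found the equivalence with (a) in the literature.

\begin{thm}
\label{thm:sharp}
For $\x\neq0$, the following are equivalent:
\begin{itemize}
\item[(a)] $\x\x^\star$ is the only feasible point of (\ref{eq:sdp}).
\item[(b)] The numbers (\ref{eq:corr}) determine $\x$ up to a global phase.
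\item[(c)] At least one of $x_1[0]$ and $x_2[0]$ is non-zero, and every common root of $P_1$ and $P_2$ lies on the unit circle.
\end{itemize}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b): If $\y$ has the same correlations as $\x$, then $\y\y^\star$ is feasible, and so it equals $\x\x^\star$.

(b)$\Rightarrow$(c): We use the usual root-flipping argument. If $x_1[0]=x_2[0]=0$, put $B(z)=z$. If there is a common root $\alpha$ with $|\alpha|\neq1$, put $B(z)=(1-\alpha^\star z)/(z-\alpha)$. In either case, $BP_i$ is a polynomial of degree at most $L_i-1$, and $|B|=1$ on the unit circle. By (\ref{eq:circle}), the signals with polynomials $BP_1$ and $BP_2$ have the same correlations as $\x_1$ and $\x_2$. Since $B$ is not constant, (b) fails.

(c)$\Rightarrow$(a): Assume that $x_1[0]\neq0$, and obtain (\ref{eq:sums}) and $P_2U_k=P_1V_k$ as before. Consider the rational function $R=U_k/P_1$. By (\ref{eq:sums}), $|R|\leq1$ at all but finitely many points of the unit circle, so $R$ has no pole on it. Since $RP_1=U_k$ and $RP_2=V_k$ are polynomials, a pole off the circle would be a common root of $P_1$ and $P_2$, which (c) forbids. Hence $R$ is a polynomial. That is, $P_1$ divides $U_k$, and the proof of Theorem \ref{thm:main} finishes unchanged.
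\end{proof}

\subsection{Extension to $2D$ Signals}

In \cite{jh}, arrays are handled by stacking their columns into $1D$ signals. The proof above applies without this reduction. Let $\x_i$ be an array of size $L_{i1}\times L_{i2}$, and read $n$ and $m$ in (\ref{eq:corr}) and (\ref{eq:sdp}) as pairs of integers. The vector $\x$ lists the entries of both arrays, and
\[
P_i(z_1,z_2)=\sum_{n_1,n_2}x_i[n_1,n_2]\,z_1^{L_{i1}-1-n_1}z_2^{L_{i2}-1-n_2}.
\]

\begin{thm}
If $P_1$ and $P_2$ have no non-constant common factor in $\mathbb{C}[z_1,z_2]$ and $x_1[0,0]\neq0$, then $\x\x^\star$ is the only feasible point of (\ref{eq:sdp}).
\end{thm}

\begin{proof}
The identities (\ref{eq:sums}) and (\ref{eq:key}) now hold on the torus $|z_1|=|z_2|=1$. A polynomial that vanishes there is zero, as one sees by treating one variable at a time. Hence $P_2U_k=P_1V_k$, and $P_1$ divides $U_k$ by unique factorization. Since $x_1[0,0]\neq0$, the degree of $U_k$ in each variable is at most that of $P_1$. The quotient is therefore a scalar $c_k$, and we conclude as in Theorem \ref{thm:main}.
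\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We gave an elementary proof of the recovery theorem of Jaganathan and Hassibi, valid for every pair of signals that meets its hypotheses. Positivity forces each summand of a feasible matrix to satisfy the cross relation, and co-primeness then makes it a multiple of $\x\x^\star$. The argument also shows that the relaxation recovers every pair that the measurements determine. Our results concern exact measurements only. For stability under noise in the real case, see \cite{wh}.

\end{document}
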